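\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\h}{{\bf h}}
\newcommand{\bk}{{\bf k}}
\newcommand{\one}{{\bf 1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A direct proof of complete reducibility for extended vertex
operator algebras of affine type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} We give a short proof of Li's theorem that every
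weak twisted module for the extended vertex operator (super)algebras $V[L]$
of affine type is a direct sum of explicit irreducible modules. The proof
compares the pole orders of two opposite vertex operators on one vector.
It uses neither the representation theory of lattice vertex operator
algebras nor the theory of simple currents. The construction of $V[L]$ and
the formula for its fusion rules are included.

\section{Introduction}

Adjoining modules to a familiar vertex operator algebra is a basic way of
producing new algebras whose representations can still be described.
Feigin and Miwa [FM] obtained in this way a family of (super)algebras $A_k$
from the level $k$ vacuum module of $\widehat{sl}_2$ and one free boson.
Building on [DLM2], Li [Li2] treated other Lie algebras. He started from
$V=L_\fg(\bk,0)\otimes M_{\h'}(1,0)$ and a lattice $L$ of weight one
vectors, and made $V[L]=\C[L]\otimes V$ into a vertex operator
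(super)algebra. His main theorem [Li2, Theorem 4.4] concerns a finite order
automorphism $\sigma$ that is trivial on $V$. It says that every weak
$\sigma$-twisted $V[L]$-module is a direct sum of irreducible modules
$W[L]=\C[L]\otimes W$, where $W$ is an irreducible $V$-module.

The difficulty is that weak $V$-modules need not be semisimple. On such a
module the zero modes of the bosons need not be diagonalizable, and the
positive modes need not be locally nilpotent. In [Li2] this is overcome in
three steps. A uniqueness theorem for simple current extensions identifies
a subalgebra $V[dL]$ with the tensor product of $L_\fg(\bk,0)$ and a lattice
vertex operator algebra. The regularity of the latter is quoted from
[DLM1, Theorem 3.16], which in turn rests on [Do]. Finally, the fusion rules
of simple currents are used to pass from $V[dL]$ back to $V[L]$. The later
general theory of simple current extensions ([Y], [YY]; see also [CKL], [AR])
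can replace the last step. However, it relies on the associativity of
intertwining operators, and to reach all weak modules it still needs a
regular subalgebra to start from.

In this paper we dispense with all three steps. Let $\al\in L$. One
component of the Jacobi identity shows that, for a nonzero vector $w$, the
orders of vanishing of $Y(e^\al,z)w$ and $Y(e^{-\al},z)w$ have sum at most
zero. On the other hand, the top mode $\al(N)$ acting on $w$, shifted by a
scalar if $N=0$, raises the first order and does not lower the second. This
can be repeated only finitely often, and both the nilpotence and the
diagonalizability follow. The rest is a grading argument. Apart from formal
calculus, the only outside results used in the proof are the regularity of
the affine factor and the algebraic Stone--von Neumann theorem. The lattice
theorem of [DLM1] for positive definite lattices is recovered as the case
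$\fg=0$.

The closest earlier argument is [DLM1, Lemma 3.15], from which we take the
idea of reading off a leading coefficient in the differential equation for
$Y(e^\al,z)$. There it produces one vacuum vector in a nonzero module. What
we add is the bound coming from $e^{-\al}$, which turns that step into a
polynomial identity for every vector. The grading argument is familiar from
graded ring theory [Da] and from simple current extensions (cf. [Y]). The
diagonal submodule that we use to identify modules imitates the proof of the
isomorphism theorem in [H, Section 14.2]. The construction of $V[L]$ and
$W[L]$ is that of [DLM2] and [Li2] (see also [LW]); we give their
computation in condensed form so as not to depend on it.

Section 2 recalls the background, and Section 3 constructs the extensions.
In Section 4 we prove the main result, Theorem \ref{tmain}, and derive the
fusion rules. A reader who knows the construction can go directly to
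Section 4.1. One inaccurate clause in the statement of [Li2, Theorem 4.4] is
corrected in Remark \ref{rdual}.

\section{Vertex operator algebras and twisted modules}

Our conventions for modules and intertwining operators are those of [FHL]
and [FLM]. Binomials are expanded in nonnegative powers of the second summand.

\subsection{The algebras $L_\fg(\bk,0)$ and $M_{\h'}(1,0)$}

Let $\fg=\fg_1\oplus\cdots\oplus\fg_l$ be a semisimple Lie algebra with
simple factors $\fg_i$, Cartan subalgebra $\h$ and coweight lattice
$P^\vee$. Let $\bk=(k_1,\dots,k_l)$ be a tuple of positive integers.
(A factor of level zero contributes the algebra $\C$ and may be deleted.)
Write $P_\bk$ for the finite set of $\lambda\in\h^*$ such that the
irreducible highest weight $\hat\fg$-module $L(\bk,\lambda)$ of level $\bk$
is integrable. These are ordinary modules for $L_\fg(\bk,0)$, with
nonnegative $L(0)$-weights. We quote the following from
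[DLM1, Proposition 3.3 and Theorem 3.7].

\begin{prop}\label{paff}
Every weak $L_\fg(\bk,0)$-module is a direct sum of modules $L(\bk,\lambda)$
with $\lambda\in P_\bk$.
\end{prop}

Let $\h'$ be a finite-dimensional space with a nondegenerate symmetric form
$\la\cdot,\cdot\ra$. For $\gamma\in\h'$, let $M_{\h'}(1,\gamma)$ be the
irreducible Fock module on which $h(0)=\la h,\gamma\ra$ for $h\in\h'$. Its
lowest weight is $\frac12\la\gamma,\gamma\ra$. We use the Stone--von Neumann
theorem in the following form ([K, Lemma 9.13], [LW, Theorem 2.7];
cf. [FLM, Theorem 1.7.3]).

\begin{prop}\label{pheis}
Let $X$ be a level one $\hat\h'$-module in which each vector is killed by
$\h'(n)$ for large $n$. Suppose that $h(n)$ is locally nilpotent for all
$h\in\h'$ and $n>0$. Then $X\simeq M_{\h'}(1,0)\otimes\Omega$, where $\Omega$
is the joint kernel of these operators and $\h'(0)$ acts on the factor
$\Omega$.
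\end{prop}

Set
$$V=L_\fg(\bk,0)\otimes M_{\h'}(1,0),\qquad
W(\lambda,\gamma)=L(\bk,\lambda)\otimes M_{\h'}(1,\gamma).$$
The modules $W(\lambda,\gamma)$, for $\lambda\in P_\bk$ and $\gamma\in\h'$,
are the irreducible $V$-modules [FHL]. Put $H=\h\oplus\h'\subset V_{(1)}$,
and write $\al=\al''+\al'$ with $\al''\in\h$, $\al'\in\h'$. Define a form $B$
on $H$ by $\al(1)\be=B(\al,\be)\one$. It is $k_i$ times the normalized
invariant form on $\h\cap\fg_i$, and it is $\la\cdot,\cdot\ra$ on $\h'$.

\subsection{Twisted modules}

Let $\sigma$ be a finite order automorphism of a vertex operator superalgebra,
and write $|a|$ for the parity of $a$. On a {\em weak $\sigma$-twisted
module}, an element $a$ with $\sigma a=e^{2\pi i\rho}a$ acts by a series
$Y(a,z)=\sum_{r\in\rho+\Z}a_rz^{-r-1}$. Each vector is killed by $a_r$ for
large $r$, we have $Y(\one,z)=1$, and
\begin{multline}\label{ejac}
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y(a,z_1)Y(b,z_2)
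-(-1)^{|a||b|}z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)Y(b,z_2)Y(a,z_1)\\
=z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)
\Big(\frac{z_2+z_0}{z_1}\Big)^{\rho}\,Y(Y(a,z_0)b,z_2).
\end{multline}
In components, for $n\in\Z$ and mode indices $r$ of $a$ and $s$ of $b$,
\begin{multline}\label{ebor}
\sum_{j\ge0}\binom rj(a_{n+j}b)_{r+s-j}\\
=\sum_{j\ge0}(-1)^j\binom nj
\big(a_{r+n-j}b_{s+j}-(-1)^{n+|a||b|}b_{s+n-j}a_{r+j}\big).
\end{multline}
As usual, this implies $Y(L(-1)a,z)=\frac d{dz}Y(a,z)$. The module is
{\em ordinary} if $L(0)$ is diagonalizable, with finite-dimensional
eigenspaces and with eigenvalues whose real parts are bounded below. The
algebra is {\em regular} if every weak untwisted module is a direct sum of
irreducible ordinary modules.

\section{Extension by a lattice}

\subsection{The extended vertex operators}

From now on $L$ is a subgroup of $H$, free of finite rank, with projections
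$L''\subset\h$ and $L'\subset\h'$. We assume that
\begin{itemize}
\item[(L1)] $B(L,L)\subset\Z$ and $L''\subset P^\vee$;
\item[(L2)] the map $\al\mapsto\al'$ is injective on $L$, and $L'$ is
positive definite.
\end{itemize}
Fix a bimultiplicative function $\ep:L\times L\to\{\pm1\}$ with
$$\ep(\al,\be)\ep(\be,\al)=(-1)^{B(\al,\be)+B(\al,\al)B(\be,\be)}.$$
One obtains such a function by prescribing it on an ordered basis.

For $W=W(\lambda,\gamma)$ set $W[L]=\C[L]\otimes W$, and give
$e^\al\otimes W$ the parity of $B(\al,\al)$. We identify $W$ with
$e^0\otimes W$. By (L1), the eigenvalues of $\al(0)$ on $W$ lie in
$\lambda(\al'')+\la\gamma,\al'\ra+\Z$. Define a linear map $\sigma_W$ on
$V[L]$ by
\begin{equation}\label{esig}
\sigma_W=e^{-2\pi i(\lambda(\al'')+\la\gamma,\al'\ra)}
\quad\mbox{on }e^\al\otimes V.
\end{equation}
For $\al\in L$ put
$$E_\al(z)=\exp\Big(\sum_{n>0}\frac{\al(-n)}nz^n\Big),\qquad
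\Delta_\al(z)=z^{\al(0)}\exp\Big(\sum_{n>0}\frac{\al(n)}{-n}(-z)^{-n}\Big).$$
The second operator is from [Li1]. In $\Delta_\al(-z)$ we read $(-z)^c$ as
$e^{\pi ic}z^c$. Both operators are multiplicative in $\al$, and
$\Delta_\al(z)w$ is a finite sum for every $w\in W$.

\begin{de}[{[DLM2], [Li2]}]
{\em Let $I$ be an intertwining operator of type $\binom{W_3}{W_1\,W_2}$
among irreducible $V$-modules. For $v\in W_1$ and $w\in W_2$ set
\begin{multline}\label{edef}
I[L](e^\al\otimes v,z)(e^\be\otimes w)\\
=\ep(\al,\be)z^{B(\al,\be)}\,e^{\al+\be}\otimes
E_\al(z)I(\Delta_\be(z)v,z)\Delta_\al(-z)w.
\end{multline}
When $I$ is the vertex operator map of $V$ or of a $V$-module, we write $Y$
for $I[L]$.}
\end{de}

This is the formula of [Li2, Lemma 3.4], multiplied by $\ep$. In particular,
$v\in V$ acts on $W^{(\be)}:=e^\be\otimes W$ by $Y(\Delta_\be(z)v,z)$.
Evaluating $\Delta_\be(z)$ on $h\in H$ and on the Virasoro vector $\omega$,
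we find that on $W^{(\be)}$
\begin{equation}\label{eshift}
\begin{aligned}
h(n)&\ \mbox{ acts as }\ h(n)+\delta_{n,0}B(h,\be),\\
L(n)&\ \mbox{ acts as }\ L(n)+\be(n)+\tfrac12\delta_{n,0}B(\be,\be).
\end{aligned}
\end{equation}

We shall use four standard rules (cf. [DLM2, Lemma 3.1]):
\begin{align}
\Delta_\al(x)E_\be(z)&=(1+z/x)^{B(\al,\be)}E_\be(z)\Delta_\al(x),\label{ea}\\
\Delta_\al(x)I(v,z)&=I(\Delta_\al(x+z)v,z)\Delta_\al(x),\label{eb}\\
I(v,x)E_\al(z)&=E_\al(z)I(\Delta_\al(x-z)\Delta_{-\al}(x)v,x),\label{ec}\\
I(E_\al(z)v,x)&=E_\al(x+z)E_{-\al}(x)I(v,x)
\Delta_\al(-x-z)\Delta_{-\al}(-x).\label{ed}
\end{align}
The first is the Heisenberg relation in exponential form. For the second and
third, write $\log\Delta_\al(x)=\sum_{n\ge0}\frac1{n!}(\log x)^{(n)}\al(n)$
and exponentiate the commutator formula
$[\al(n),I(v,z)]=\sum_{j\ge0}\binom njz^{n-j}I(\al(j)v,z)$. For the fourth,
exponentiate the iterate formula
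$I(\al(-n-1)v,x)=\frac1{n!}\,{:}\al^{(n)}(x)I(v,x){:}$, where
$\al(x)=Y(\al,x)$ and the superscript denotes a derivative.

\subsection{Algebras, modules and intertwining operators}

\begin{prop}\label{pjac}
Suppose that $\sigma_{W_1}=1$. Let $a\in e^\al\otimes V$ and
$b\in e^\be\otimes W_1$, and write $\sigma_{W_2}a=e^{2\pi i\rho}a$. Then
(\ref{ejac}) holds on $W_2[L]$ with $I[L](\cdot,z_2)$ in place of
$Y(\cdot,z_2)$. Moreover, $I[L](L(-1)b,z)=\frac d{dz}I[L](b,z)$.
\end{prop}

\pf Let $a=e^\al\otimes u$, $b=e^\be\otimes v$ and $c=e^\nu\otimes w$. Set
$$\tilde u=\Delta_\be(z_0)\Delta_\nu(z_1)u,\quad
\tilde v=\Delta_\al(-z_0)\Delta_\nu(z_2)v,\quad
\tilde w=\Delta_\al(-z_1)\Delta_\be(-z_2)w,$$
$$\Phi=\ep(\al,\be)\ep(\al+\be,\nu)\,
z_0^{B(\al,\be)}z_1^{B(\al,\nu)}z_2^{B(\be,\nu)}\,
e^{\al+\be+\nu}\otimes E_\al(z_1)E_\be(z_2).$$
Insert (\ref{edef}) in the three left-hand sides below. Move the operators
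$E$ to the left and the operators $\Delta$ to the right, using
(\ref{ea})--(\ref{ec}) in the first two lines and (\ref{ea}), (\ref{eb}),
(\ref{ed}) in the third. The result is
\begin{align*}
Y(a,z_1)I[L](b,z_2)c
&=\Phi\,Y(\tilde u,z_1)I(\tilde v,z_2)\tilde w\,\big|_{z_0=z_1-z_2},\\
(-1)^{|a||b|}I[L](b,z_2)Y(a,z_1)c
&=\Phi\,I(\tilde v,z_2)Y(\tilde u,z_1)\tilde w\,\big|_{z_0=-z_2+z_1},\\
I[L](Y(a,z_0)b,z_2)c
&=\Phi\,I(Y(\tilde u,z_0)\tilde v,z_2)\tilde w\,\big|_{z_1=z_2+z_0}.
\end{align*}
The sign in the second line is $(-1)^{B(\al,\be)}\ep(\al,\be)\ep(\be,\al)$.

Now $\tilde u,\tilde v,\tilde w$ are finite sums of vectors times monomials,
and $\Phi$ is a monomial times a power series in $z_1,z_2$. We may therefore
apply the Jacobi identity for $I$ to $\tilde u,\tilde v,\tilde w$ and
multiply by $\Phi$. The powers of $z_0$ are integral because
$\sigma_{W_1}=1$, so the first two delta functions perform the first two
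substitutions. The powers of $z_1$ in $\tilde w$ lie in $-\rho+\Z$, so the
third delta function performs the third substitution at the cost of the
factor $((z_2+z_0)/z_1)^\rho$. This proves (\ref{ejac}).

Taking $a=\omega$ in that identity gives
$$[L(0),I[L](b,z)]-I[L](L(0)b,z)=z\,I[L](L(-1)b,z).$$
Let $v,w$ be eigenvectors for $L(0)$ and $H(0)$. By (\ref{edef}) and
(\ref{eshift}), the coefficient of $z^s$ in $I[L](b,z)c$ has weight
${\rm wt}\,b+{\rm wt}\,c+s$. Hence the left-hand side equals
$z\frac d{dz}I[L](b,z)$. \qed

\begin{coro}\label{cext}
The space $V[L]$ is a vertex operator (super)algebra. If $W$ is an
irreducible $V$-module and $\sigma_W$ has finite order, then $W[L]$ is an
ordinary $\sigma_W$-twisted $V[L]$-module. For every $\al\in L$ there is
$\lambda^\al\in P_\bk$ such that
\begin{equation}\label{eflow}
W(\lambda,\gamma)^{(\al)}\simeq W(\lambda^\al,\gamma+\al').
\end{equation}
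\end{coro}

\pf The vacuum, creation and truncation properties are visible in
(\ref{edef}). The Jacobi identity and the derivative property are
Proposition \ref{pjac}. The map $\sigma_W$ is an automorphism because it is
given by a character of $L$.

The action of $V$ on $W^{(\al)}$ is the tensor product of the action on
$L(\bk,\lambda)$ deformed by $\Delta_{\al''}$ and the action on
$M_{\h'}(1,\gamma)$ deformed by $\Delta_{\al'}$. The second factor is
$M_{\h'}(1,\gamma+\al')$ by (\ref{eshift}). The first is irreducible since
$\Delta_{\al''}(z)$ is invertible, so Proposition \ref{paff} gives
(\ref{eflow}). Thus the weights of $W^{(\al)}$ have real part at least
$\frac12{\rm Re}\la\gamma+\al',\gamma+\al'\ra$. By (L2) this tends to
infinity with $\al$, which gives the grading restrictions. \qed

\section{Modules for the extended algebras of affine type}

\subsection{Complete reducibility}

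Let $\sigma$ be a finite order automorphism of $V[L]$ that is the identity on
$V$, and let $M$ be a weak $\sigma$-twisted $V[L]$-module. By
(\ref{eshift}) and (L2), the irreducible $V$-modules $e^\al\otimes V$ are
the distinct weight spaces of $\h'(0)$ in $V[L]$. Hence $\sigma$ preserves
each of them, and acts on each by a scalar.

For the next two lemmas fix $\al\in L$ and put
$$a=e^\al\otimes\one,\qquad b=e^{-\al}\otimes\one,\qquad m=B(\al,\al),\qquad
\sigma a=e^{2\pi i\rho}a.$$
By (\ref{edef}) we have $Y(a,z)b=\pm z^{-m}E_\al(z)\one$. Thus
$a_{m-1}b=\pm\one$, $a_nb=0$ for $n\ge m$, and $\sigma b=e^{-2\pi i\rho}b$.
For $r\in\rho+\Z$ and $s\in-\rho+\Z$ set
\begin{align*}
F_r&=\{w\in M\mid a_tw=0\mbox{ for all }t\ge r\},\\
G_s&=\{w\in M\mid b_tw=0\mbox{ for all }t\ge s\}.
\end{align*}
These are two increasing filtrations, each with union $M$.

\begin{lem}\label{lbound}
If $r+s\le-1$, then $F_r\cap G_s=0$. In particular, $Y(a,z)w\ne0$ for every
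nonzero $w\in M$.
\end{lem}

\pf We may assume that $r+s=-1$. Apply (\ref{ebor}) with $n=m-1$ to
$w\in F_r\cap G_s$. The left-hand side is $(a_{m-1}b)_{-1}w=\pm w$, and every
term on the right vanishes. For the last assertion, a vector killed by
$Y(a,z)$ lies in every $F_r$ and in some $G_s$. \qed

For $N\ge0$ let $K_N=\{w\in M\mid\al(n)w=0\mbox{ for all }n>N\}$. The union of
these spaces is $M$.

\begin{lem}\label{lkey}
The operator $\al(0)$ is diagonalizable on $K_0$, with eigenvalues in
$-\rho+\Z$. For every $n>0$, the operator $\al(n)$ is locally nilpotent on $M$.
\end{lem}

\pf By (\ref{eshift}) and the commutator formula,
$[\al(n),a_t]=ma_{t+n}$ and $[\al(n),b_t]=-mb_{t+n}$. So each $\al(n)$ with
$n\ge0$ preserves every $F_r$, $G_s$ and $K_N$. Also $L(-1)a=\al(-1)a$ by
(\ref{eshift}). In modes this reads
$$-(t+1)a_t=\sum_{n\ge1}\al(-n)a_{t+n}+\sum_{n\ge0}a_{t-n}\al(n).$$
Apply it with $t=r+N$ to $w\in K_N\cap F_{r+1}$. On the right only
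$a_r\al(N)w$ survives, and the left-hand side is $-\delta_{N,0}(r+1)a_rw$.
Therefore
$$T_r:=\al(N)+\delta_{N,0}(r+1)\quad\mbox{maps}\quad
K_N\cap F_{r+1}\quad\mbox{into}\quad K_N\cap F_r.$$
Any $w\in K_N$ lies in some $F_{r+1}\cap G_s$. By Lemma \ref{lbound}, for
large $d$,
$$T_{r-d}\cdots T_{r-1}T_r\,w\in F_{r-d}\cap G_s=0.$$
For $N=0$, this says that $w$ is killed by a polynomial in $\al(0)$ with
simple roots in $-\rho+\Z$, which is the first assertion. For $N>0$, it says
that $\al(N)$ is locally nilpotent on $K_N$.

Fix $n>0$. We show by induction on $N$ that $\al(n)$ is locally nilpotent on
$K_N$, the case $N=0$ being trivial. Let $w\in K_N$ with $\al(N)^jw=0$, and
use a second induction on $j$, starting from $j=0$. It gives $p$ with
$\al(n)^p\al(N)w=0$. Then $\al(n)^pw\in K_{N-1}$, so a further power of
$\al(n)$ kills it. \qed

The next result identifies the submodule generated by an irreducible
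$V$-module.

\begin{prop}\label{pgen}
Let $W$ be an irreducible $V$-module with $\sigma_W=\sigma$. Then $W[L]$ is
irreducible, and every $V$-submodule of $M$ isomorphic to $W$ generates a
$V[L]$-submodule isomorphic to $W[L]$.
\end{prop}

\pf Suppose that $W=W(\lambda,\gamma)\subset M$. Let $X$ be the span of the
vectors $c_tw$ with $c\in V[L]$ and $w\in W$. We first check that $X$ is a
submodule. Take $c,d$ homogeneous for the $L$-grading and $w\in W$, and
choose $r$ with $c_{r+j}w=0$ for all $j\ge0$. Then (\ref{ebor}) gives
$$\sum_{j\ge0}(-1)^j\binom nj c_{r+n-j}d_{s+j}w\in X
\quad\mbox{for all }n,s.$$
Since $d_sw=0$ for large $s$, descending induction on $s$ shows that
$c_td_sw\in X$ for all $t,s$.

The modes of $e^\al\otimes V$ shift $\h'(0)$-weights by $\al'$. So $X$ is a
direct sum of weight spaces with weights in $\gamma+L'$, and by (L2) its
$\gamma$-weight space is $W$. A nonzero submodule of $X$ contains a vector
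$x\ne0$ of some weight $\gamma+\al'$. By Lemma \ref{lbound}, the series
$Y(e^{-\al}\otimes\one,z)x$ has a nonzero coefficient, and this coefficient
lies in $W$. The submodule thus contains $W$. Hence $X$ is irreducible.

Apply this to $W\subset W[L]$. By Lemma \ref{lbound} the submodule generated
by $W$ meets each of the irreducible $V$-modules $W^{(\al)}$, so it is all of
$W[L]$. Thus $W[L]$ is irreducible. Finally, apply it to the diagonal copy of
$W$ in $X\oplus W[L]$. That copy generates an irreducible module whose
projections to $X$ and to $W[L]$ are nonzero. Both projections are therefore
isomorphisms. \qed

Taking $W=V$ shows that $V[L]$ is simple. We can now prove the main theorem.

\begin{thm}\label{tmain}
Assume (L1), (L2) and ${\rm rank}\,L'=\dim\h'$. Let $\sigma$ be a finite
order automorphism of $V[L]$ that is the identity on $V$.
\begin{itemize}
\item[(1)] Every weak $\sigma$-twisted $V[L]$-module is a direct sum of
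modules $W(\lambda,\gamma)[L]$ with $\sigma_{W(\lambda,\gamma)}=\sigma$. Each
of these is an irreducible ordinary $\sigma$-twisted module.
\item[(2)] Two such modules $W_1[L]$ and $W_2[L]$ are isomorphic if and only
if $W_2\simeq W_1^{(\al)}$ for some $\al\in L$.
\item[(3)] The simple vertex operator (super)algebra $V[L]$ is regular. Its
irreducible modules are the $W(\lambda,\gamma)[L]$ with $\lambda\in P_\bk$,
$\gamma\in\h'$ and
\begin{equation}\label{eint}
\lambda(\al'')+\la\gamma,\al'\ra\in\Z\quad\mbox{for all }\al\in L.
\end{equation}
\end{itemize}
\end{thm}

\pf Let $M$ be a weak $\sigma$-twisted module. It is an untwisted weak
$V$-module, so by Proposition \ref{paff}
$$M=\bigoplus_{\lambda\in P_\bk}L(\bk,\lambda)\otimes M_\lambda,$$
where $M_\lambda$ is the space of $\hat\fg$-highest weight vectors of weight
$\lambda$. This space is stable under $\hat\h'$, and on it
$$\al(n)=\al'(n)+\delta_{n,0}\lambda(\al'')\qquad(\al\in L,\ n\ge0).$$
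A basis of $L'$ has a nonsingular Gram matrix, so $L'$ spans $\h'$. By Lemma
\ref{lkey}, the commuting operators $h(n)$, for $h\in\h'$ and $n>0$, are
therefore locally nilpotent on $M_\lambda$. Proposition \ref{pheis} gives
$M_\lambda=M_{\h'}(1,0)\otimes\Omega_\lambda$.

For every $\al\in L$ we have $\Omega_\lambda\subset K_0$. By Lemma \ref{lkey}
again, $\Omega_\lambda$ has a basis of $\h'(0)$-eigenvectors, and each weight
$\gamma$ that occurs satisfies
$\lambda(\al'')+\la\gamma,\al'\ra\in-\rho+\Z$, where $\sigma=e^{2\pi i\rho}$
on $e^\al\otimes V$. In view of (\ref{esig}), $M$ is thus a direct sum of
$V$-modules $W=W(\lambda,\gamma)$ with $\sigma_W=\sigma$. By Proposition
\ref{pgen}, each of them generates an irreducible submodule isomorphic to
$W[L]$, which is ordinary by Corollary \ref{cext}. A sum of irreducible
submodules is the direct sum of some of them, and (1) follows.

If $W_1[L]\simeq W_2[L]$, comparing $\h'(0)$-weight spaces gives
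$W_2\simeq W_1^{(\al)}$ for some $\al$. The converse is Proposition
\ref{pgen} with $M=W_1[L]$. This proves (2), and (3) is the case $\sigma=1$
of (1). \qed

\begin{rem}\label{rdual}
{\em In [Li2, Theorem 4.4], condition (\ref{eint}) is accompanied by the
assertion that $\gamma$ lies in the dual lattice of $L'$. This clause has to
be dropped. Take $\fg=sl_2$, $k=2$ and $L=\Z\al$, where $\al''$ is the
fundamental coweight and $\la\al',\al'\ra=1$. If $\lambda$ is the fundamental
weight, then $(\lambda,\frac12\al')$ satisfies (\ref{eint}). However, all
eigenvalues of $\al'(0)$ on the resulting irreducible module lie in
$\frac12+\Z$. This module does appear in the list of [Li2, Corollary 4.11].}
\end{rem}

\subsection{Fusion rules}

The following is the formula of [Li2, Theorem 3.26] for the present algebras.

\begin{thm}\label{tfus}
Let $W_i=W(\lambda_i,\gamma_i)$ satisfy (\ref{eint}) for $i=1,2,3$. Then
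$$N_{W_1[L]\,W_2[L]}^{W_3[L]}=\sum_{\al\in L}N_{W_1\,W_2}^{W_3^{(\al)}},$$
and only a term with $\al'=\gamma_1+\gamma_2-\gamma_3$ can be nonzero.
\end{thm}

\pf Restrict an intertwining operator ${\cal Y}$ for $V[L]$ to
$W_1\times W_2$. The restriction map is injective (cf. [DL, Proposition
11.9]). Indeed, suppose that the restriction of ${\cal Y}$ is zero. The
vectors of $W_2[L]$ killed by ${\cal Y}(W_1,z)$ form a submodule, by weak
commutativity, so they exhaust $W_2[L]$. The vectors $b\in W_1[L]$ with
${\cal Y}(b,z)=0$ form a submodule, by the iterate formula, so ${\cal Y}=0$.

Any $V$-intertwining operator on $W_1\times W_2$ takes values of
$\h'(0)$-weight $\gamma_1+\gamma_2$. So both sides vanish unless
$\gamma_1+\gamma_2=\gamma_3+\al'$ for some $\al\in L$, and by (L2) this $\al$
is unique. Since $W_3^{(\al)}[L]\simeq W_3[L]$ by Proposition \ref{pgen}, we
may assume that $\al=0$. Restriction then maps into the intertwining
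operators of type $\binom{W_3}{W_1\,W_2}$. It is onto, because $I[L]$ is an
intertwining operator by Proposition \ref{pjac} and restricts to $I$. \qed

\begin{rem}
{\em Fusion rules are multiplicative under tensor products when those of one
factor are finite [ADL, Theorem 2.10], and the nonzero fusion rules among
Fock modules equal $1$. By (\ref{eflow}), the term singled out in Theorem
\ref{tfus} is therefore the affine fusion rule of type
$\binom{L(\bk,\lambda_3^\al)}{L(\bk,\lambda_1)\;L(\bk,\lambda_2)}$.}
\end{rem}

\subsection{The algebras $A_k(\fg)$}

The algebras $A_k(\fg)$ of [Li2, Sections 4.2--4.7] are by definition of the
form $V[L]$, with $L$ satisfying the hypotheses of Theorem \ref{tmain}. Both
theorems therefore apply to all of them.

For example, let $\fg=sl(n+1)$, let $h^{(1)}$ be the first fundamental
coweight, and take
$$\h'=\C\al',\qquad\la\al',\al'\ra=\frac k{n+1},\qquad L=\Z(h^{(1)}+\al').$$
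The generator of $L$ has norm $\frac{kn}{n+1}+\frac k{n+1}=k$. We conclude
that $A_k(sl(n+1))$ is regular, and that its irreducible modules are the
$W(\lambda,\frac jk\al')[L]$ with $\lambda\in P_k$, $j\in\Z$ and
$$n\lambda(\al_1^\vee)+(n-1)\lambda(\al_2^\vee)+\cdots+\lambda(\al_n^\vee)+j
\in(n+1)\Z,$$
where the $\al_i^\vee$ are the simple coroots. For $n=1$ these are the
modules of Feigin and Miwa.

\end{document}
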